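\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\rad}{\operatorname{rad}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{The radius of a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:}
We show that the radius of the giant component of $G(n,c/n)$, for fixed $c>1$, is concentrated on two consecutive values, which we identify. Its expansion contains a negative $\log\log n$ term and a $\log^* n$ term. We also determine the polynomial order of the number of vertices of near-minimal eccentricity.}
\end{quote}

\section{Introduction and statement of the result}

The \emph{eccentricity} of a vertex in a connected graph is its distance to the vertex farthest from it. The largest eccentricity is the \emph{diameter}, the smallest is the \emph{radius}, and the vertices attaining the radius form the \emph{centre}. In a random graph these two extremes pose different problems. To find the diameter one looks for two remote vertices, whereas to find the radius one needs a vertex which is close to all remote vertices at once.

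The diameter has been studied since the work of Burtin~\cite{Bu} and Bollob\'as~\cite{Bo}. For the Erd\H{o}s--R\'enyi graph of constant mean degree, bounds of Chung and Lu~\cite{CL} were followed by the first-order asymptotics of Fernholz and Ramachandran~\cite{FR} and of Bollob\'as, Janson and Riordan~\cite{BJR}. Riordan and Wormald~\cite{RW} then located the diameter up to an error which is bounded in probability. Much less is known about the radius. Borassi, Crescenzi and Trevisan~\cite{BCT} give first-order estimates for eccentricities in power law random graphs, and use them to analyse algorithms for the radius. We know of no result on the radius of a sparse random graph beyond first order.
\medskip

In this paper we determine it for $G=G(n,p)$ with $p=c/n$ and $c>1$ fixed. We write $\rad(G)$ for the radius of the giant component, and $X_R$ for the number of its vertices of eccentricity at most $R$. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$. By $\log^* x$ we denote the number of times the logarithm must be applied to $x$ to reach a value at most one.

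The answer is expressed through the Galton--Watson process $(Z_j)$ with Poisson offspring of mean $c$ and its martingale limit $W=\lim Z_j/c^j$. Let $f(x)=e^{c(x-1)}$, with iterates $f_j$, let $q<1$ be the extinction probability, and put
$$c_*=cq=f'(q)<1,\qquad \kappa=\frac c{c-1},\qquad Q(x)=\lim_{j\to\infty}c_*^{-j}\big(f_j(x)-q\big).$$
The Koenigs function $Q$ is analytic on $[0,1)$ with $Q'>0$, $Q(q)=0$, $Q'(q)=1$ and $Q\circ f=c_*Q$, see~\cite[Section I.11]{AN}. With $\varphi(s)=\E e^{-sW}$ and $\Lambda(s)=\log\E e^{sW}$, define
$$I(y)=\sup_{s\ge0}\{sy-\Lambda(s)\},\qquad
\Phi(s)=\frac{(1-c_*)|Q(0)|}{q}\sum_{m=1}^\infty\frac{Q(\varphi(\kappa ms))}m,$$
and
$$C_n(R)=\min_{y>0}\big\{I(y)+n\,\Phi(yc^R/n)\big\}.$$
We shall see that there is a unique real number $\rho_n$ with $C_n(\rho_n)=\log n$.

\begin{theorem}\label{T}
Let $c>1$ be fixed.

{\rm(a)} For every $\delta>0$, with high probability,
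$$\lceil\rho_n-\delta\rceil\le\rad(G)\le\lceil\rho_n+\delta\rceil,$$
and
\begin{equation}\label{rho}
\rho_n=\Big(\frac1{\log c}+\frac1{\log(1/c_*)}\Big)\big(\log n-\log\log n\big)+\log^*n+O(1).
\end{equation}

{\rm(b)} Let $R=\rho_n+O(1)$ be a sequence of integers and let $\eps>0$. Then whp
$$X_R\le n^{1+\eps}e^{-C_n(R)}.$$
If $\limsup C_n(R)/\log n<1$, then also $X_R\ge n^{1-\eps}e^{-C_n(R)}$ whp.
\end{theorem}

Two features of this result may be unexpected. The first is the concentration. Riordan and Wormald show that the diameter is
$$\frac{\log n}{\log c}+\frac{2\log n}{\log(1/c_*)}+O_{\P}(1),$$
and that it is not concentrated on any bounded number of values. The reason is that the heights of the few tallest trees hanging off the graph fluctuate. A central vertex has to reach the tips of the same trees, and yet the radius takes at most two values. The second feature is the term $\log^*n$, which has no counterpart in the diameter.
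\medskip

Both can be understood from the two costs in $C_n(R)$. A vertex whose spheres grow like $yc^j$ occurs with probability about $e^{-I(y)}$. Such a vertex is within distance $R$ of all the tips with probability about $\exp\{-n\Phi(yc^R/n)\}$, and among $n$ candidates we can afford a total cost of $\log n$. The second cost is therefore shared between roughly $\log n$ trees. It obeys a law of large numbers, in which the few tallest trees are negligible. Changing $R$ by one changes the cost by a constant factor, and hence the number of candidates by a power of~$n$. This explains the concentration.

As for the first cost, the right tail of $W$ is only just lighter than exponential. The largest affordable $y$ is not of order $\log n$ but of order $c^{-\log^*n}\log n$, and the loss has to be made up by $\log^*n$ further steps. Iterated logarithms arise in a related way in the work of Frieze and Raut~\cite{FrR} on the largest ball of fixed radius.

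\section{Proof of Theorem~1}

The plan is to show that the eccentricity of a well-connected vertex is decided by polylogarithmically many vertices, which behave like a uniform sample. We then hold the graph fixed and compute the probability that one further vertex is close to all of them.

We write $a\asymp b$ if $a/b$ is bounded away from zero and infinity, and define $\tau>0$ by $c^{-\tau}=c_*$. We use freely that whp all degrees in $G$ are at most $\log n$ and all components but the giant have $O(\log n)$ vertices, see~\cite{JLR}. Decomposing the branching process at its first generation gives
\begin{equation}\label{SS}
\varphi(cs)=f(\varphi(s)),\qquad \Lambda(cs)=c\big(e^{\Lambda(s)}-1\big).
\end{equation}
As the offspring law has exponential moments, $\Lambda$ is finite near zero, and by~\eqref{SS} it is finite everywhere. We begin with the deterministic part of the theorem.

\begin{lemma}\label{det}
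Let $y_n=c^{-\log^*n}\log n$.

{\rm(a)} We have $-s\Phi'(s)\asymp\Phi(s)\asymp s^{-\tau}$ for $s>0$.

{\rm(b)} We have $I(y)\asymp y\,c^{\log^*y}$ as $y\to\infty$. In particular, $I(y)\asymp\log n$ if and only if $y\asymp y_n$.

{\rm(c)} There are constants $0<\alpha<\alpha'$ such that, for all $n$, $R$ and $\delta>0$,
\begin{equation}\label{strict}
c^{-\alpha'\delta}\,C_n(R)\le C_n(R+\delta)\le c^{-\alpha\delta}\,C_n(R).
\end{equation}
The number $\rho_n$ is well defined and satisfies~\eqref{rho}. If $R=\rho_n+O(1)$, then $n\Phi(yc^R/n)\asymp\log n$ whenever $y\asymp y_n$, and every minimiser $y$ in the definition of $C_n(R)$ satisfies $y\asymp y_n$.
\end{lemma}

\begin{proof}
(a) The function $g=Q\circ\varphi$ satisfies $g>0$, $g'<0$ and $g(cs)=c^{-\tau}g(s)$ on $(0,\infty)$. Hence $s^\tau g(s)$ and $-s^{\tau+1}g'(s)$ are positive, continuous and multiplicatively periodic. The claim follows by summing over $m$.

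(b) Let $\omega_j=\Lambda(c^j)\ge c^j$, so that $\omega_{j+1}=c(e^{\omega_j}-1)$. For large $j$ we have $\omega_{j+1}\ge e^{\omega_j}$ and $2\omega_{j+1}\le e^{2\omega_j}$. Therefore $J=\min\{j:\omega_j\ge y\}$ equals $\log^*y+O(1)$. The choice $s=c^{J-1}$ gives $I(y)\ge(c^{J-1}-1)y$. On the other hand, $\omega_{J+1}\ge c\,\omega_J^2\ge c^{J+1}y$ and $\Lambda(s)/s$ is increasing. So only $s\le c^{J+1}$ matter in the supremum, and $I(y)\le c^{J+1}y$.

(c) The minimum is attained, as $I$ and $\Phi$ are continuous and blow up at infinity and at zero respectively. By (a) there are $0<\beta<\alpha'$ with
$$b^{-\alpha'}\Phi(s)\le\Phi(bs)\le b^{-\beta}\Phi(s)\qquad\text{for } b\ge1.$$
This gives the first inequality in~\eqref{strict}. Since $\Lambda\ge0$ on $[0,\infty)$, we have $I(y/b)\le I(y)/b$. Replacing a minimiser $y$ for $R$ by $yc^{-\delta/2}$ gives the second inequality, with $\alpha=\min\{1,\beta\}/2$. Thus $C_n$ decreases continuously and strictly from $\infty$ to $0$, and $\rho_n$ is well defined.

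A minimiser $y$ for $R=\rho_n$ has $I(y)\le\log n$, so that $y=O(y_n)$, and it has $n\Phi(yc^{\rho_n}/n)\le\log n$. The point $y\asymp y_n$ with $I(y)=\frac12\log n$ has $n\Phi(yc^{\rho_n}/n)\ge\frac12\log n$. By (a), these two facts give
$$y_nc^{\rho_n}/n\asymp(n/\log n)^{1/\tau},$$
which is~\eqref{rho}. The remaining claims follow from this, from (a) and (b), and from $C_n(R)\asymp\log n$.
\end{proof}

The next lemma shows that $I$ is the true cost of fast growth.

\begin{lemma}\label{fast}
Fix $\eta,\gamma\in(0,1)$ and suppose that $y\asymp y_n$ and $\log^5n\le c^k=n^{o(1)}$. Then, for large $n$,
$$\P\big(Z_k\ge(1-\eta)yc^k,\ Z_0+\dots+Z_k\le n^\gamma\big)\ge\tfrac13e^{-I(y)}.$$
\end{lemma}

\begin{proof}
Differentiating~\eqref{SS} twice shows that $r=\Lambda''/(\Lambda')^2$ satisfies
$$r(cs)=c^{-1}e^{-\Lambda(s)}(1+r(s)).$$
Hence $r$ is bounded on $[1,\infty)$, and then $r(s)\to0$ as $s\to\infty$. Choose $s$ with $\Lambda'(s)=(1-\eta/4)y$. Under the law tilted by $e^{sW-\Lambda(s)}$, Chebyshev's inequality shows that $(1-\eta/2)y\le W\le y$ with probability at least $\frac12$. Therefore
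$$\P\big(W\ge(1-\eta/2)y\big)\ge\tfrac12e^{\Lambda(s)-sy}\ge\tfrac12e^{-I(y)}.$$

Given $Z_k$, the variable $c^kW$ is a sum of $Z_k$ independent copies of $W$. Fix $x>0$ with $\Lambda(x)\le(1+\eta/4)x$. The exponential Markov inequality gives
$$\P\big(W\ge(1-\eta/2)y,\ Z_k<(1-\eta)yc^k\big)\le e^{-x\eta yc^k/4}.$$
Also $\E e^{Z_j/c^j}\le e^{\Lambda(1)}$ by Jensen's inequality, so that
$$\P(Z_0+\dots+Z_k>n^\gamma)\le(k+1)\exp\Big\{\Lambda(1)-\frac{n^\gamma}{(k+1)c^k}\Big\}.$$
Both errors are smaller than any power of $1/n$, whereas $I(y)=O(\log n)$.
\end{proof}

For slow growth we use the bound of Riordan and Wormald~\cite[Lemma 2.1]{RW},
\begin{equation}\label{small}
\P(0<Z_j<z)=O\big(z^\tau c_*^j\big)\qquad\text{uniformly in } j\ge1,\ z\ge2.
\end{equation}
We also use that the process conditioned on extinction is subcritical Poisson, so that its total size has an exponential tail.
\medskip

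We now turn to the graph. Since we shall delete a few vertices, let $\Gamma$ denote $G(n',p)$ with $n-n^{1-\gamma}\le n'\le n$, for some fixed $\gamma\in(0,\frac12]$. This includes $\Gamma=G$, and all estimates are uniform in $n'$. Let $B_j(v)$ and $S_j(v)$ be the ball and the sphere of radius $j$ about $v$, and put
$$L=\log^3n,\qquad M=\log^5n.$$
We need three standard facts. The first two are minor variants of estimates in~\cite[Section 2]{RW}.
\smallskip

(A) Run a breadth-first search to a given depth from a bounded number of vertices. Any plane forest with at most $n^{\gamma/2}$ vertices is obtained with $1+O(n^{-\gamma/2})$ times its Galton--Watson probability. Indeed, at each step the ratio of the binomial to the Poisson probability of $d$ children is $\exp\{O((d+1)n^{-\gamma})\}$. Given the forest, the other pairs of its vertices are edges independently, each with probability at most $p$.
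\smallskip

(B) Given the search up to depth $j$, the size of $S_{j+1}$ is binomial with parameters $n'-|B_j|$ and $1-(1-p)^{|S_j|}$. By Bernstein's inequality, with probability $1-O(n^{-2})$ we have, for all centres and all $j$,
$$|S_{j+1}|=c|S_j|\big(1+O(n^{-\gamma}+|B_j|/n)\big)+O\big(\sqrt{|S_j|\log n}+\log n\big).$$
On this event $|S_j|<L$ implies $|S_{j+1}|\le2cL$. Moreover, if $|S_j|=z\ge L$ and $|B_j|\le n^{2/3}$, then
$$|S_{j+i}|=(1+o(1))\,zc^i\qquad\text{as long as } zc^i\le n/\log n,$$
because the relative errors add up to $O(1/\log n)$.
\smallskip

(C) For $x\ge0$, the conditional expectation of $e^{x|S_{j+1}|}$ is at most $\exp\{c|S_j|(e^x-1)\}$. By~\eqref{SS}, $\exp\{\Lambda(s/c^j)|S_j|\}$ is then a supermartingale for each $s\ge0$. Since $\Lambda(x)\ge x$, we get $\E e^{s|S_j|/c^j}\le e^{\Lambda(s)}$. Consequently
$$\P(|S_j|\ge yc^j)\le e^{-I(y)},\qquad \E|B_j|^r=O(c^{jr})\ \text{ for each fixed } r.$$

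\begin{lemma}\label{balls}
There is $\gamma'>0$ with the following property. Given distinct vertices $w_1,w_2$, one can couple $\Gamma$ with independent copies $W_1,W_2$ of $W$ so that, with probability $1-O(n^{-\gamma'})$, for $i=1,2$, either $W_i=0$ and the component of $w_i$ has at most $M$ vertices, or $W_i>0$ and
$$|B_h(w_i)|=(1+o(1))\,\kappa W_ic^h\ge n^{1/4}\qquad\text{whenever } n^{1/2}\le c^h\le n/\log^2n.$$
The error term is deterministic and uniform in $h$.
\end{lemma}

\begin{proof}
Let $j=\lfloor\frac\gamma4\log_cn\rfloor$. Each of the following statements fails with probability at most a negative power of $n$. By Markov's inequality, the first $j$ generations of two independent Galton--Watson trees contain at most $n^{\gamma/2}$ vertices in total. By (A), they can be coupled to coincide with $B_j(w_1)$ and $B_j(w_2)$.

Consider one of the trees. If $Z_j=0$, then it has at most $M$ vertices. If $Z_j>0$, then $c^{j/2}\le Z_j\le c^j\log n$, by~\eqref{small} and the bound $\E e^{Z_j/c^j}\le e^{\Lambda(1)}$. In that case $|c^jW-Z_j|\le Z_j^{3/4}$ by Chebyshev's inequality. Now (B) gives $|S_i|=(1+o(1))Wc^i$ for $j\le i\le h$, and summing over $i$ completes the proof.
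\end{proof}

Next we identify the vertices that decide the eccentricities. Put
$$t=\big\lfloor\rho_n-\log_cn-5\log_c\log n\big\rfloor,\qquad
\ell=\Big\lfloor\frac{\log n-K\log\log n}{\log(1/c_*)}\Big\rfloor,$$
where $K$ is a constant, and
\begin{equation}\label{N}
N=cn\big(f_\ell(0)-f_{\ell-1}(0)\big)\sim\frac{(1-c_*)|Q(0)|}q\,nc_*^\ell\asymp\log^Kn.
\end{equation}
By~\eqref{rho}, $nc_*^t$ is bounded by a power of $\log n$. We fix $K>1$ so large that $t-\ell\to\infty$ and
\begin{equation}\label{K}
L^{2\tau}(nc_*^t)^2/N\to0.
\end{equation}
Note that $c^{\rho_n-\ell}/n$ lies between two powers of $\log n$.

An induced tree $T$ is \emph{pendant at} a vertex $w\notin T$ if it has at most $M$ vertices, exactly one edge leaves $T$, this edge ends at $w$, and the largest distance from $w$ to a vertex of $T$ is exactly $\ell$. If in addition the component of $w$ has more than $3M$ vertices, we call $T$ a \emph{tail} and $w$ its \emph{anchor}. Let $\mathcal A(\Gamma)$ be the set of all such pairs $(w,T)$.

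The next lemma rests on the observation that two slowly growing lines of descent cost the square of one. This is the argument by which Berestycki, M\"orters and Sidorova~\cite{BMS} treat Galton--Watson trees of minimal offspring one conditioned on a small martingale limit.

\begin{lemma}\label{reduce}
With high probability the following holds in $G$. Let $v$ be a vertex with $|B_k(v)|\ge c^k$ for some $k$ with $M\le c^k\le n^{1/3}$. Then $v$ lies in the giant component, and its eccentricity is at most
$$\max\Big\{\rho_n-\log_c\log n,\ \ \ell+\max_{(w,T)\in\mathcal A(G)}d(v,w)\Big\}.$$
\end{lemma}

\begin{proof}
The component of $v$ has at least $M$ vertices, so it is the giant. Let $\sigma(u)$ be the least $j$ with $|S_j(u)|\ge L$. We have $\sigma(v)\le k$, and (B) gives $c^k\le Lk+O(Lc^{k-\sigma(v)})$. Hence $\sigma(v)\le4\log_c\log n$.

First let $\sigma(u)\le t$, and put $m=\lfloor\frac12\log_cn\rfloor-1$. By (B), the spheres $S_{\sigma(u)+m}(u)$ and $S_{\sigma(v)+m}(v)$ have size of order $L\sqrt n$. If two balls are disjoint, then exploring them does not examine the pairs between their boundary spheres. So, by a union bound over centres and radii, whp any two disjoint balls whose boundary spheres have sizes with product at least $n\log^2n$ are joined by an edge. It follows that
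$$d(u,v)\le\sigma(u)+\sigma(v)+2m+1\le\rho_n-\log_c\log n.$$

Every other vertex $u$ of the giant is \emph{slow}, meaning that $0<|S_j(u)|<L$ for all $j\le t$. In particular $|B_t(u)|\le M$. By (A) and~\eqref{small}, the expected number of slow vertices is $O(nL^\tau c_*^t)$, which is polylogarithmic. By (A) again, whp $B_t(u)$ induces a tree for every slow $u$.

Consider in the branching process the event that $0<Z_t<L$ and that the last common ancestor of generation $t$ lies in generation $j<\ell$. The other members of generation $j$ then have no descendants in generation $t$, and at least two children of the ancestor each have between one and $L$ such descendants. The probability of this is at most
$$f_j'\big(f_{t-j}(0)\big)\cdot\frac{c^2}2\,\P(0<Z_{t-j-1}<L)^2=O\big(L^{2\tau}c_*^{2t-j}\big),$$
where we used $f_j'(f_{t-j}(0))\le f_j'(q)=c_*^j$. Summing over $j<\ell$ and multiplying by $n$ gives $o(1)$ by~\eqref{K}. By (A), therefore, whp for every slow $u$ the whole of $S_t(u)$ descends from a single vertex $x\in S_\ell(u)$.

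Deleting the edge from $x$ towards $u$ now cuts off a tree $T_0\subset B_{t-1}(u)$ which contains $u$. Choose a vertex of $T_0$ farthest from $x$, and let $w$ be the vertex $\ell$ steps from it on the path to $x$. Then $w$ is the anchor of a tail. If $v\in T_0$, then $d(u,v)\le t$. Otherwise $d(u,v)=d(v,x)+\ell\le d(v,w)+\ell$.
\end{proof}

A random set which contains each vertex independently with probability $1-e^{-\lambda}$ meets a given set $D$ with probability $e^{-\psi(\lambda|D|)}$, where
$$\psi(x)=-\log(1-e^{-x})=\sum_{m\ge1}\frac{e^{-mx}}m.$$
As $s\to\infty$ we have $\E[e^{-sW};W>0]=\varphi(s)-q\sim Q(\varphi(s))$. Together with~\eqref{N} and the identity $Q(\varphi(sc^{-\ell}))=c_*^{-\ell}Q(\varphi(s))$, this shows that, if $sc^{-\ell}\to\infty$,
\begin{equation}\label{mean}
N\,\E\big[\psi(\kappa sc^{-\ell}W);W>0\big]\sim n\Phi(s).
\end{equation}
The coefficient of $e^{-mx}$ in $\psi(x)^2$ is $O(m^{-1}\log m)$, so in the same way
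\begin{equation}\label{square}
N\,\E\big[\psi(\kappa sc^{-\ell}W)^2;W>0\big]=O\big(n\Phi(s)\big).
\end{equation}
The following lemma transfers these estimates to the anchors.

\begin{lemma}\label{anchors}
Suppose that $n^{1/2}\le c^h\le n/\log^2n$ and $n\Phi(s)\asymp\log n$. Put $\lambda=sc^{-\ell-h}$ and $h_0=\lceil\frac12\log_cn\rceil$.

{\rm(a)} Whp $\Gamma$ has at most $N\log n$ tails, and every anchor $w$ has $|B_{h_0}(w)|\ge n^{1/4}$.

{\rm(b)} For $a=(w,T)\in\mathcal A(\Gamma)$ let $\xi_a=\psi(\lambda|B_h(w)|)$. Then
$$\sum_a\xi_a=n\Phi(s)+o_\P(\log n),\qquad\max_a\xi_a=o_\P(\log n).$$

{\rm(c)} Suppose that $c^h=n^{9/10+o(1)}$, and let $D_a=T\cup B_h(w)$. Then whp no vertex lies in more than ten of the sets $D_a$, and at most $n^{0.85}$ vertices lie in more than one.
\end{lemma}

\begin{proof}
Distinct tails are disjoint, and no anchor lies in a tail. Otherwise, as tails are cut off by bridges, either one tail would contain another, or two tails would cover their component. The first is impossible because both have depth exactly $\ell$, and the second because the component has more than $3M$ vertices.

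Fix $r$ and vertices $w_1,\dots,w_r$, not necessarily distinct. We count $r$-tuples of disjoint trees $T_i$, pendant at $w_i$, which avoid $w_1,\dots,w_r$. The expected number of choices of the $r$ connecting edges is $(1+o(1))c^r$. A Galton--Watson tree has height $\ell-1$ and at most $M$ vertices with probability $(1+o(1))(f_\ell(0)-f_{\ell-1}(0))$. So by (A) the expected number of tuples is
\begin{equation}\label{palm}
(1+o(1))(N/n)^r.
\end{equation}
Given that a particular tuple is present, the graph on the remaining vertices is a binomial random graph with edge probability $p$. Lemma~\ref{balls} applies to it, with $\gamma/2$ in place of $\gamma$. Restoring the trees adds at most $rM$ vertices to any of its balls or components. Hence for $r\le2$ and distinct $w_i$, on the event of Lemma~\ref{balls}, the tree $T_i$ is a tail if and only if $W_i>0$, and then
$$\lambda|B_h(w_i)|=(1+o(1))\,\kappa sc^{-\ell}W_i.$$

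Part (a) follows by taking first moments, since $Nn^{-\gamma'}\to0$.

For (b), note that $sc^{-\ell}\asymp(N/\log n)^{1/\tau}\to\infty$. In particular $\lambda\ge1/n$ and $\xi_a=O(\log n)$, so the exceptional event of Lemma~\ref{balls} contributes $o(1)$ to the moments below. By \eqref{mean}, \eqref{square}, \eqref{palm}, the monotonicity of $\psi$ and Lemma~\ref{det}(a),
$$\E\sum_a\xi_a\sim n\Phi(s),\qquad\E\sum_{a\ne a'}\xi_a\xi_{a'}\sim(n\Phi(s))^2,\qquad\E\sum_a\xi_a^2=O(\log n).$$
Here pairs of tails with a common anchor contribute $O(n^{-1}N^2\log^2n)$. The first claim follows from Chebyshev's inequality, and the second from the last estimate.

For (c), a vertex $x$ outside the tails lies in $D_a$ if and only if the anchor of $a$ lies in $B_h(x)$. By~\eqref{palm} and (C), the expected number of such $x$ lying in at least $r$ of the sets is
$$O\big(n\,(N/n)^rc^{hr}\big)=n^{1-r/10+o(1)}.$$
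We apply this with $r=11$ and $r=2$. Finally, the tails contain at most $MN\log n$ vertices altogether, and a vertex of a tail lies in no more of the sets than its anchor does.
\end{proof}

We now prove the upper bound in Theorem~\ref{T}(b). Let $R=\rho_n+O(1)$ and $0<\eps<\frac12$, and put
$$k=\big\lfloor\tfrac1{10}\log_cn\big\rfloor,\qquad h=R-\ell-k-1,$$
so that $c^h=n^{9/10+o(1)}$. Let $z_0=0$, and define $z_i\asymp y_n$ by $I(z_i)=i\eps\log n$ for $1\le i\le\lceil2/\eps\rceil$. Say that $v$ has \emph{class} $i$ if $z_{i-1}\le|S_k(v)|/c^k<z_i$. By (C), whp every vertex has a class, and
\begin{equation}\label{class}
\P(v\text{ has class }i)\le n^\eps e^{-I(z_i)}.
\end{equation}

Let $G_v$ be the graph obtained by deleting $B_k(v)$. Call a set of its vertices \emph{covering} if it comes within $G_v$-distance $h+\ell$ of every vertex lying in a component of $G_v$ with more than $M$ vertices. A geodesic from $v$ to a vertex of $G_v$ stays in $G_v$ from the sphere $S_{k+1}(v)$ onwards. So whp $S_{k+1}(v)$ is covering for every $v$ counted by $X_R$.

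Put $\lambda_i=-z_ic^k\log(1-p)$. Let $\pi_i(G_v)$ be the probability, with $G_v$ held fixed, that a random set of density $1-e^{-\lambda_i}$ is covering. Given the search up to depth $k$ and the graph $G_v$, the sphere $S_{k+1}(v)$ contains each vertex of $G_v$ independently with probability $1-(1-p)^{|S_k(v)|}$. If $v$ has class $i$, this sphere is therefore covering with conditional probability at most $\pi_i(G_v)$. We claim that whp, for all $v$ and $i$,
\begin{equation}\label{pi}
\pi_i(G_v)\le n^{\eps}\exp\{-n\Phi(z_ic^R/n)\}+n^{-2}.
\end{equation}

To see this, apply Lemma~\ref{anchors} to $G$ and fix $v$. All but at most ten pairs $a=(w,T)\in\mathcal A(G)$ have $v\notin D_a$. For such a pair $d(v,w)>h\ge k+h_0$, so $B_k(v)$ avoids $T\cup B_{h_0}(w)$. Thus $T$ lies in a component of $G_v$ with more than $M$ vertices. A covering set comes within distance $h+\ell$ of the deepest vertex of $T$, and hence it meets $D_a$.

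Let $Y$ be the set of vertices lying in more than one $D_a$. Since $\lambda_i|Y|\le n^{-0.05+o(1)}$, the random set contains fifty or more points of $Y$ with probability at most $n^{-2}$. Apart from this event, a covering set meets all but at most $510$ of the disjoint sets $D_a\setminus Y$. By independence and a union bound over the exceptions,
$$\pi_i(G_v)\le n^{-2}+(1+N\log n)^{510}\exp\Big\{-\sum_a\psi(\lambda_i|D_a|)+510\max_a\psi(\lambda_i|D_a|)\Big\}.$$
The right hand side does not depend on $v$. We have $|B_h(w)|\le|D_a|\le(1+Mn^{-1/4})|B_h(w)|$ and $\lambda_ic^{\ell+h}\sim z_ic^R/n$. So Lemma~\ref{anchors}(b) and Lemma~\ref{det} give~\eqref{pi}.

Now count the vertices $v$ which have some class $i$, satisfy the inequality~\eqref{pi} for this $i$, and have $S_{k+1}(v)$ covering. This count is whp at least $X_R$. By~\eqref{class} and the definition of $C_n(R)$, its expectation is
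$$O\big(n^{1+2\eps}e^{-C_n(R)}+n^{\eps-1}\big).$$
As the count is an integer, Markov's inequality shows that whp $X_R\le n^{1+3\eps}e^{-C_n(R)}$. This proves the upper bound, since $\eps$ is arbitrary.
\medskip

For the lower bound we may take $\eps>0$ so small that $C_n(R)\le(1-3\eps)\log n$ for large $n$. Let $y\asymp y_n$ be a minimiser in the definition of $C_n(R)$. By Lemma~\ref{det} we can fix $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
n\Phi\big((1-\eta)yc^R/n\big)\le n\Phi(yc^R/n)+\tfrac\eps4\log n.
\end{equation}
This time we take $k=\lceil K'\log\log n\rceil$ and $h=R-\ell-k-1$, with the constant $K'$ so large that $c^k\ge M$ and $c^h\le n/\log^2n$. Put $\gamma=\eps/2$.

We perform $\lceil n^{1-\eps}\rceil$ searches in turn. Each starts from a vertex chosen uniformly among those not yet discovered, and runs breadth-first to depth $k$ through undiscovered vertices. It is abandoned as soon as it has found more than $n^{\gamma/2}$ vertices. A search is \emph{successful} if it is not abandoned and its last generation has at least $(1-\eta)yc^k$ vertices.

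Fewer than $n^{1-\gamma}$ vertices are discovered in total. By (A) and Lemma~\ref{fast}, each search is successful with conditional probability at least $\frac14e^{-I(y)}$, whatever happened before. Since $I(y)\le(1-3\eps)\log n$, there are whp at least $\frac18n^{1-\eps}e^{-I(y)}$ successes.

Let $\Gamma$ be the graph induced on the vertices that remain undiscovered. Given the searches, it is a binomial random graph of the kind considered above. We claim that whp
\begin{equation}\label{inherit}
\mathcal A(G)\subset\mathcal A(\Gamma).
\end{equation}
For each $(w,T)\in\mathcal A(G)$ choose a connected set of $\lfloor3M\rfloor+1$ vertices containing $T$ and $w$. By Lemma~\ref{anchors}(a) and the bound on the degrees, whp only $n^{o(1)}$ vertices lie within distance $k$ of these sets. Given such a graph $G$, the probability that some search starts at one of them is at most $n^{-\eps+o(1)}$. If none does, then all the chosen sets lie in $\Gamma$, and~\eqref{inherit} follows.

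Call a successful search \emph{good} if, for every anchor $w$ of $\Gamma$, its last generation has a neighbour in the ball $B_h(w)$ of $\Gamma$. The pairs between these last generations and $\Gamma$ have not been examined. Hence, given the searches and $\Gamma$, the successful searches are good independently of one another. Each vertex of $\Gamma$ is adjacent to a given last generation independently with probability at least $1-e^{-\lambda}$, where $\lambda=(1-\eta)yc^{k+1}/n$. Note that $\lambda c^{\ell+h}=(1-\eta)yc^R/n$. By Harris's inequality, Lemma~\ref{anchors}(b) and~\eqref{eta}, whp each successful search is good with conditional probability at least
$$\prod_{(w,T)\in\mathcal A(\Gamma)}e^{-\psi(\lambda|B_h(w)|)}\ge n^{-\eps/2}\exp\{-n\Phi(yc^R/n)\}.$$
The conditional mean number of good searches is then at least $\frac18n^{1-3\eps/2}e^{-C_n(R)}$, which tends to infinity. So whp there are at least $n^{1-2\eps}e^{-C_n(R)}$ of them.

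If $v$ is the starting point of a good search, then $|B_k(v)|\ge c^k$ in $G$. By~\eqref{inherit}, it satisfies $d(v,w)\le k+1+h=R-\ell$ for every anchor $w$ of $G$. By Lemma~\ref{reduce}, it lies in the giant component and has eccentricity at most $R$. This proves part~(b).
\medskip

It remains to deduce the bounds in part (a). For $R=\lceil\rho_n-\delta\rceil-1$, inequality~\eqref{strict} gives $C_n(R)\ge c^{\alpha\delta}\log n$, so whp $X_R=0$. For $R=\lceil\rho_n+\delta\rceil$ it gives $C_n(R)\le c^{-\alpha\delta}\log n$, so whp $X_R>0$. This completes the proof of Theorem~\ref{T}.

\begin{rem}\rm
Along any sequence on which $\rho_n$ stays away from the integers, the radius is whp equal to $\lceil\rho_n\rceil$. The centre then has $n^{a_n+o_\P(1)}$ vertices, where
$$a_n=1-\frac{C_n(\lceil\rho_n\rceil)}{\log n}$$
is bounded away from zero and one by~\eqref{strict}. When $\rho_n$ is within $o(1)$ of an integer, the theorem does not give the probabilities of the two possible values. That would require estimates for $X_R$ beyond its polynomial order.
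\end{rem}

\end{document}
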